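# A short proof of the classical limit of Bohmian trajectories before caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli, Klein, Markowich and Sparber proved that, for WKB initial data and before the first caustic, Bohmian trajectories converge locally in measure to classical trajectories. Their proof combines a WKB approximation theorem with compactness and a transport equation for Young measures. We give a one-page proof that uses one energy identity and Gronwall's lemma. It also gives the optimal rate $O(\varepsilon)$ in mean square.

## 1. The theorem

Call a smooth real function on $\mathbb R^d$ *subquadratic* if all its derivatives of order at least two are bounded. Let $V$ and $S_0$ be subquadratic, with $V$ bounded below, and let $a_0\in\mathcal S(\mathbb R^d;\mathbb C)$. Consider

$$
i\varepsilon\partial_t\psi^\varepsilon=-\frac{\varepsilon^2}{2}\Delta\psi^\varepsilon+V\psi^\varepsilon,\qquad \psi^\varepsilon(0)=a_0e^{iS_0/\varepsilon}. \tag{1}
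$$

Put $\rho_0=|a_0|^2$ and $\rho^\varepsilon=|\psi^\varepsilon|^2$. Where $\psi^\varepsilon\ne0$, put $u^\varepsilon=\varepsilon\operatorname{Im}(\nabla\psi^\varepsilon/\psi^\varepsilon)$. Multiplying $a_0$ by a nonzero constant does not change $u^\varepsilon$, so we assume $\|a_0\|_2=1$.

The *Bohmian measure* is $\beta^\varepsilon=\rho^\varepsilon(t,x)\,\delta(p-u^\varepsilon(t,x))$. The *Bohmian trajectories* $Z^\varepsilon=(X^\varepsilon,P^\varepsilon)$ are defined by

$$
\dot X^\varepsilon=P^\varepsilon=u^\varepsilon(t,X^\varepsilon),\qquad X^\varepsilon(0,y)=y.
$$

The *classical trajectories* $Z=(X,P)$ are defined by

$$
\dot X=P,\qquad \dot P=-\nabla V(X),\qquad Z(0,y)=(y,\nabla S_0(y)).
$$

The *caustic onset time* is

$$
T^*=\inf\{t\ge0:\ \det D_yX(t,y)=0\text{ for some }y\}\in[0,\infty],
$$

and the *WKB system* is

$$
\partial_tS+\tfrac12|\nabla S|^2+V=0,\qquad \partial_t\rho+\operatorname{div}(\rho\nabla S)=0,\qquad (S,\rho)|_{t=0}=(S_0,\rho_0). \tag{2}
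$$

We write $\|f\|_{\rho_0}^2=\int|f(y)|^2\rho_0(y)\,dy$.

**Theorem.** *We have $T^*>0$. For every $0<T<T^*$, system (2) has a solution $S\in C^\infty([0,T]\times\mathbb R^d)$, $\rho\in C^\infty([0,T];\mathcal S)$, and there is a constant $C$, independent of $\varepsilon$, such that*

$$
\Big\|\sup_{0\le t\le T}|X^\varepsilon(t)-X(t)|\Big\|_{\rho_0}+\sup_{0\le t\le T}\|P^\varepsilon(t)-P(t)\|_{\rho_0}\le C\varepsilon. \tag{3}
$$

*Consequently, as $\varepsilon\to0$:*

*(i) $\beta^\varepsilon\to\beta:=\rho\,\delta(p-\nabla S)$ weak-$*$ in $L^\infty([0,T];\mathcal M^+(\mathbb R^{2d}))$.*

*(ii) For every $\delta>0$ and every Borel set $\Omega\subset[0,T]\times\operatorname{supp}\rho_0$ of finite Lebesgue measure,*

$$
\mathscr L^{d+1}\big(\{(t,y)\in\Omega:\ |Z^\varepsilon(t,y)-Z(t,y)|\ge\delta\}\big)\to0 .
$$

Without the estimate (3), this is Theorem 3.1 of Figalli, Klein, Markowich and Sparber [FKMS].

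As in [FKMS], $Z^\varepsilon(\cdot,y)$ is defined for $\rho_0$-almost every $y$, and (ii) refers to the points where it is defined. No trajectory starts at a zero of $a_0$, since $u^\varepsilon$ is undefined there.

### Previous work

Part (i) is due to Markowich, Paul and Sparber [MPS1], and part (ii) to [FKMS]. The proof in [FKMS] has four stages.

1. It invokes Carles's theorem [Ca] that $\psi^\varepsilon e^{-iS/\varepsilon}$ converges to the WKB amplitude in every $H^s$.
2. It identifies the limit of $\beta^\varepsilon$ using a compactness lemma and a monokineticity criterion from [MPS1].
3. It derives a transport equation for the Young measure of $Z^\varepsilon$, using two moment bounds and a truncation in momentum.
4. It solves that equation, finds that the Young measure is a Dirac mass, and deduces convergence in measure.

This argument gives no rate. It is the only complete proof I know of in the literature, and later work on time-oscillating equations follows it [LDLZ]. A formal argument for convergence appears in [GG]. Wave packet data are treated in [DR] and [MPS2].

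### What is new

The proof in Section 3 dispenses with all four stages. It uses no approximation of $\psi^\varepsilon$, no Sobolev embedding, no lower bound on $|\psi^\varepsilon|$, no compactness and no Young measures.

The point is that $X^\varepsilon(t)$ is distributed according to $|\psi^\varepsilon(t)|^2$. When the velocity error is measured in mean square along the trajectories, this weight cancels the singular denominator in $u^\varepsilon$. A single $H^1$ bound then gives (3), and both (i) and (ii) follow at once. The estimate (3) also appears to be new.

The individual tools are known. Factoring out the phase and keeping a complex amplitude is the device of Grenier [Gr] and Carles [Ca]. Step 1 below, which we prove in full, is the first-order linear case of the energy estimate in [Ca, Proposition 3.1]. Up to a factor $\varepsilon^2/2$, it bounds a modulated energy in the sense of [Br] and [LZ]. Step 3 is a coupling argument in the style of Dobrushin [Do]; compare [FK, Lemma 5.2].

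## 2. The objects in the statement

Three standard facts ensure that the objects in the theorem exist. The first two concern a fixed $\varepsilon$, and the third is purely classical. None compares the quantum and classical dynamics.

**(A)** *For fixed $\varepsilon$, the solution of (1) belongs to $C^\infty(\mathbb R;\mathcal S)$ and conserves mass and energy.*

**(B)** *For $\rho_0$-almost every $y$, the trajectory $X^\varepsilon(\cdot,y)$ exists for all $t\ge0$ and avoids the zeros of $\psi^\varepsilon$. The map $X^\varepsilon(t,\cdot)$ pushes $\rho_0$ forward to $\rho^\varepsilon(t)$.*

**(C)** *We have $T^*>0$. For $T<T^*$, system (2) has a solution with the regularity stated in the theorem. The $x$-derivatives of $S$ of order at least two are bounded on $[0,T]\times\mathbb R^d$. Moreover $P=\nabla S(t,X)$, and $X(t,\cdot)$ pushes $\rho_0$ forward to $\rho(t)$.*

Fact (A) is the usual well-posedness theorem for subquadratic potentials [Fu, Ya]. We use it only qualitatively.

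Facts (B) and (C) are also the starting point of [FKMS], where they are quoted from [BDGPZ, TT] and [Ca]. We prove both in the appendix. The lemma in [Ca] gives (C) on some short interval, and the appendix shows that it holds up to $T^*$.

## 3. Proof of the theorem

Fix $T<T^*$. With suprema over $[0,T]\times\mathbb R^d$, and the operator norm on matrices, put

$$
L=\sup|\nabla^2S|,\qquad M=\tfrac12\sup|\nabla\Delta S|,\qquad K=\|\nabla a_0\|_2+MT .
$$

**Step 1. An $H^1$ bound.** Let $b=e^{-iS/\varepsilon}\psi^\varepsilon$. Then $b(0)=a_0$ and $\|b(t)\|_2=1$. By (C) and (2), all derivatives of $S$ grow at most polynomially, so $b\in C^1([0,T];\mathcal S)$.

Substituting in (1) and using the equation for $S$ gives

$$
\partial_tb=\mathcal Gb,\qquad \mathcal G=\frac{i\varepsilon}{2}\Delta-\nabla S\cdot\nabla-\frac12(\Delta S).
$$

The operator $\mathcal G$ is skew-symmetric, since for $f\in\mathcal S$

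$$
\operatorname{Re}\int\bar f\,\mathcal Gf\,dx=-\frac12\int\operatorname{div}(|f|^2\nabla S)\,dx=0.
$$

Differentiating the equation for $b$ in $x$ gives

$$
\partial_t\nabla b=\mathcal G\nabla b-(\nabla^2S)\nabla b-\tfrac12\,b\,\nabla\Delta S.
$$

Take the real $L^2$ inner product with $\nabla b$. The term containing $\mathcal G$ drops out, and $\varepsilon$ with it:

$$
\frac12\frac{d}{dt}\|\nabla b\|_2^2\le L\|\nabla b\|_2^2+M\|\nabla b\|_2 .
$$

Divide by $\|\nabla b\|_2$, which is nonzero because $\|b\|_2=1$. Gronwall's lemma gives

$$
\|\nabla b(t)\|_2\le Ke^{Lt}. \tag{4}
$$

**Step 2. The velocity error along a trajectory.** Where $b\neq0$ we have $u^\varepsilon-\nabla S=\varepsilon\operatorname{Im}(\nabla b/b)$. Put

$$
E(t,y)=|u^\varepsilon-\nabla S|\big(t,X^\varepsilon(t,y)\big).
$$

By (B), the identity $\rho^\varepsilon=|b|^2$, and (4),

$$
\|E(t)\|_{\rho_0}=\varepsilon\left(\int_{\{b\ne0\}}\Big|\operatorname{Im}\frac{\nabla b}{b}\Big|^2|b|^2\,dx\right)^{1/2}\le\varepsilon\|\nabla b(t)\|_2\le\varepsilon Ke^{Lt}. \tag{5}
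$$

**Step 3. Comparing the trajectories.** Let $D(t,y)=\int_0^t|P^\varepsilon-P|(s,y)\,ds$. Both trajectories start at $y$, so $\sup_{s\le t}|X^\varepsilon(s)-X(s)|\le D(t)$.

Since $P=\nabla S(t,X)$ and $\nabla S(t,\cdot)$ is $L$-Lipschitz,

$$
\dot D=|P^\varepsilon-P|\le E+|\nabla S(t,X^\varepsilon)-\nabla S(t,X)|\le E+LD. \tag{6}
$$

Hence $D(t)\le\int_0^te^{L(t-s)}E(s)\,ds$. Minkowski's inequality and (5), followed by (6), give

$$
\|D(t)\|_{\rho_0}\le\varepsilon Kte^{Lt},\qquad \|P^\varepsilon(t)-P(t)\|_{\rho_0}\le\varepsilon K(1+Lt)e^{Lt}.
$$

This proves (3) with $C=K(1+T+LT)e^{LT}$. In particular, $\|Z^\varepsilon(t)-Z(t)\|_{\rho_0}\le C\varepsilon$ for all $t\le T$.

**Proof of (i).** By (B) and (C), the measures $\beta^\varepsilon(t)$ and $\beta(t)$ are the images of $\rho_0$ under $Z^\varepsilon(t)$ and $Z(t)$. So for $\varphi\in C_c^\infty(\mathbb R^{2d})$ and $t\le T$,

$$
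|\langle\beta^\varepsilon(t)-\beta(t),\varphi\rangle|\le\int|\varphi(Z^\varepsilon)-\varphi(Z)|\,\rho_0\,dy\le C\varepsilon\|\nabla\varphi\|_\infty .
$$

These are probability measures, and the products $\chi(t)\varphi(x,p)$ with $\chi\in L^1$ span a dense subspace of $L^1([0,T];C_0(\mathbb R^{2d}))$. This gives (i).

**Proof of (ii).** Split the set in (ii) according to whether $\rho_0(y)\ge\varepsilon$. By Chebyshev's inequality, its measure is at most

$$
\frac1{\varepsilon\delta^2}\int_0^T\|Z^\varepsilon(t)-Z(t)\|_{\rho_0}^2\,dt+\mathscr L^{d+1}\big(\Omega\cap\{0<\rho_0<\varepsilon\}\big).
$$

The first term is at most $TC^2\varepsilon/\delta^2$. The second tends to zero, because these sets have finite measure and decrease to the empty set. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**The rate is optimal.** At time zero, $P^\varepsilon-P=\varepsilon\operatorname{Im}(\nabla a_0/a_0)$. This equals $\varepsilon k$ when $a_0$ is a real Gaussian times $e^{ik\cdot x}$.

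**A rate in (i).** The pair $(Z^\varepsilon(t),Z(t))$ is a coupling of $\beta^\varepsilon(t)$ and $\beta(t)$. Their quadratic Wasserstein distance is therefore at most $C\varepsilon$ for every $t\le T$.

**The time $T^*$ is optimal.** Theorem 5.4(iii) of [FKMS] gives a one-dimensional example in which convergence fails after the caustic, because Bohmian trajectories cannot cross. Their idea gives the following general statement, which includes that example.

**Proposition.** *Let $d=1$, let $a_0$ have no zeros, and let $T^*<T<\infty$. Then neither $X^\varepsilon\to X$ nor $P^\varepsilon\to P$ holds locally in measure on $[0,T]\times\mathbb R$.*

*Proof.* For some $y_0$, the function $\partial_yX(\cdot,y_0)$ has a zero in $(0,T)$. It is a nonzero solution of $\ddot A=-V''(X)A$, so it changes sign there. Hence $\partial_yX<0$ on some open rectangle in $(0,T)\times\mathbb R$.

By (B) and uniqueness for ordinary differential equations, $X^\varepsilon(t,\cdot)$ is increasing on a set of full measure. So no subsequence of $X^\varepsilon$ converges to $X$ almost everywhere on that rectangle. This rules out convergence of $X^\varepsilon$ in measure.

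By (B) and conservation of energy, $\|P^\varepsilon(t)\|_{\rho_0}\le\|\varepsilon\nabla\psi^\varepsilon(t)\|_2$ is bounded uniformly in $t$ and in $\varepsilon\le1$. If $P^\varepsilon\to P$ locally in measure, Vitali's theorem would give convergence in $L^1(\rho_0\,dy\,dt)$. Integrating in time would give $X^\varepsilon\to X$ in the same space, and hence almost everywhere along a subsequence. We have just excluded this. ∎

The formula for Bohmian measures of multi-phase states in [FKMS, Section 4] is a separate result and is not treated here.

## Appendix. Proofs of (B) and (C)

### Proof of (B)

This is the argument of Teufel and Tumulka [TT]. The field $u^\varepsilon$ is smooth on the open set $\mathcal O=\{(t,x):\psi^\varepsilon(t,x)\ne0\}$, and there $\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)=0$. Let $\tau(y)$ be the lifetime in $\mathcal O$ of the trajectory from $y$, with $\tau(y)=0$ if $a_0(y)=0$.

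The continuity equation and Liouville's formula give

$$
\frac d{dt}\log\rho^\varepsilon(t,X^\varepsilon)=-(\operatorname{div}u^\varepsilon)(t,X^\varepsilon)=-\frac d{dt}\log\det D_yX^\varepsilon. \tag{7}
$$

Thus $\rho^\varepsilon(t,X^\varepsilon)\det D_yX^\varepsilon=\rho_0$ on the open set $\{\tau>t\}$, where $X^\varepsilon(t,\cdot)$ is injective. Changing variables, we obtain for every Borel $f\ge0$

$$
\int_{\{\tau>t\}}f(X^\varepsilon(t,y))\,\rho_0(y)\,dy\le\int f(x)\,\rho^\varepsilon(t,x)\,dx. \tag{8}
$$

Take $f=|u^\varepsilon|+|\operatorname{div}u^\varepsilon|$, extended by zero outside $\mathcal O$. Then

$$
f\rho^\varepsilon\le\varepsilon\big(|\psi^\varepsilon||\nabla\psi^\varepsilon|+|\psi^\varepsilon||\Delta\psi^\varepsilon|+|\nabla\psi^\varepsilon|^2\big).
$$

By (A), the right side is integrable on $[0,T]\times\mathbb R^d$ for every finite $T$. Integrating (8) in time shows that $\int_0^{\min(\tau,T)}f(t,X^\varepsilon)\,dt<\infty$ for $\rho_0$-almost every $y$.

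For such $y$, both $X^\varepsilon$ and, by (7), $\log\rho^\varepsilon(t,X^\varepsilon)$ are bounded on $[0,\min(\tau,T))$. The trajectory therefore stays in a compact subset of $\mathcal O$, which forces $\tau>T$.

So $\tau=\infty$ for $\rho_0$-almost every $y$. Now (8) is an inequality between two probability measures, hence an equality. ∎

### Proof of (C)

*Bounds on the flow.* Since $\nabla V$ is Lipschitz, $Z$ is globally defined and smooth. The matrix $A=D_yX$ solves

$$
\ddot A=-\nabla^2V(X)A,\qquad A(0)=I,\qquad \dot A(0)=\nabla^2S_0.
$$

Differentiate repeatedly in $y$ and apply Gronwall's lemma inductively. This shows that all $y$-derivatives of $X$ and $P$ of order at least one are bounded on bounded time intervals, uniformly in $y$. In particular $|A-I|\le ct$ for $t\le1$, so $T^*>0$.

*Invertibility up to $T^*$.* Fix $T<T+\eta<T^*$ and let $\kappa=(\sup|\nabla^2V|)^{1/2}$. On $[0,T+\eta]$ the matrix $Q=\dot AA^{-1}$ solves the Riccati equation

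$$
\dot Q=-Q^2-\nabla^2V(X),\qquad Q(0)=\nabla^2S_0.
$$

Its transpose solves the same problem, so $Q$ is symmetric. For a unit vector $\xi$, the function $q=\xi\cdot Q\xi$ therefore satisfies $\dot q\le\kappa^2-q^2$. This gives $q\le\sup|\nabla^2S_0|+\kappa^2T$ on $[0,T]$.

For a lower bound, note that $r=-q-\kappa$ satisfies $\dot r\ge r^2$ wherever $r\ge0$. If $r(t)>1/\eta$ for some $t\le T$, then $r$ would blow up before $t+\eta$, which is impossible. Hence $q\ge-\kappa-1/\eta$ on $[0,T]$.

So $Q$ is bounded on $[0,T]\times\mathbb R^d$. Since $\frac d{dt}A^{-1}=-A^{-1}Q$, so is $A^{-1}$.

Hadamard's global inverse theorem states that a smooth map $\mathbb R^d\to\mathbb R^d$ whose differential has a uniformly bounded inverse is a diffeomorphism. Thus $X(t,\cdot)$ has an inverse $Y(t,\cdot)$, smooth in $(t,x)$. Since $D_xY=A^{-1}(t,Y)$, all $x$-derivatives of $Y$ of order at least one are bounded.

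*The phase and the density.* Define $S$ and $\rho$ by

$$
S(t,X(t,y))=S_0(y)+\int_0^t\big(\tfrac12|P|^2-V(X)\big)\,ds,\qquad \rho(t,X(t,y))=\frac{\rho_0(y)}{\det A(t,y)}.
$$

The vectors $\nabla_y[S(t,X)]$ and $A^{\mathsf T}P$ agree at $t=0$, and both have time derivative $\dot A^{\mathsf T}P-A^{\mathsf T}\nabla V(X)$. Hence $\nabla S(t,X)=P$.

Differentiating the definition of $S$ in $t$ now gives the first equation in (2). The identity $\nabla S=P(t,Y)$ gives the bounds on the derivatives of $S$.

By its definition, $\rho(t)$ is the image of $\rho_0$ under $X(t,\cdot)$, which is the flow of $\nabla S$. So $\rho$ solves the second equation in (2).

Finally, the derivative bounds above and $|X(t,y)|\le c(1+|y|)$ show that $\rho(t)$ is bounded in $\mathcal S$ for $t\le T$. By (2), so is each of its time derivatives. Thus $\rho\in C^\infty([0,T];\mathcal S)$. ∎
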